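\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}

\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\E{\mathbb E}
\def\P{\mathbb P}
\def\e{\varepsilon}
\def\s{\sigma}
\def\EE{\mathcal E}
\def\PP{\mathcal P}
\def\one{\mathbf 1}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title{Nearest-neighbour urns converge for every rule}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Points fall one at a time, uniformly at random, in a bounded region of $\R^d$. Each receives one of finitely many colours, by a scale-invariant rule that inspects the colours and relative positions of its $k$ nearest predecessors. We prove that for every such rule the proportions of the colours converge almost surely. No monotonicity, noise or irreducibility is assumed. If the $k$ predecessors are sampled without regard to geometry, the statement is false.

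As an application, we obtain a formula of Cover--Hart type for the limiting risk and memory of the on-line version of Hart's condensed nearest neighbour rule. In every fixed dimension, label noise $u$ leads to a risk of order $u\log(1/u)$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

An urn from which several balls are drawn at a time is the simplest model for a sequence of decisions, each based on a few earlier ones. Often, though, the earlier decisions that matter are those made nearby. A new settler adopts a product from the neighbours, a new node of a geometric network connects to the closest existing nodes, and a nearest-neighbour classifier treats a new example according to the stored examples closest to it. This leads to a spatial urn, in which points fall one after another in a region and each is coloured by a fixed rule applied to its nearest predecessors.

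The first question about such a scheme is whether the proportions of the colours converge. Without geometry they need not. Antunovi\'c, Mossel and R\'acz \cite{amr} proved convergence for two types in a preferential attachment graph and conjectured it for any number of types. The rock--paper--scissors rule disproves this conjecture \cite{hj}, and it also prevents convergence in the urn with two draws \cite{laslier}. With a community structure, even two types can oscillate forever \cite{hjy}. For the spatial urn, to our knowledge, convergence has been established only for the rule that copies the colour of the nearest predecessor. This model appears in \cite[Section 7.6.8]{pw} and was analysed by Preater \cite{preater}, Aldous \cite{aldous}, and Basdevant, Blanc, Curien and Singh \cite{bbcs}; see \cite{bs} for a version on trees. Those works rely on the fact that a colour is passed unchanged along a single line of ancestors.

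We settle the convergence question for all scale-invariant rules with finitely many colours, in all dimensions. The proportions converge almost surely, so the nearest-neighbour counterpart of the convergence conjectured in \cite{amr} does hold. Moreover, the region splits, up to a null set, into finitely many random open sets. In each of them the colours appear with constant frequencies, taken from a finite deterministic list.

One such urn comes from pattern recognition. Cover and Hart \cite{coverhart} computed the limiting risk of the nearest neighbour rule and showed that it is at most twice the Bayes risk. To save memory, Hart \cite{hart} proposed to store only the examples that the current memory misclassifies. The on-line version, which sees each example once, is known as IB2 \cite{aka}. The limiting risk of Wilson's edited rule has long been known \cite{wilson}, and for condensing there are deterministic bounds on the memory \cite{christiansen}; see \cite[Chapter 19]{dgl} for background. However, we know of no limit theorem for the risk of Hart's rule. We prove one for the on-line version, and show that in no dimension is its risk within a constant factor of the Bayes risk. Hart's original procedure repeats the pass through the data until nothing changes, and our result does not cover these further passes.

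The main difficulty is that the standard tools do not apply. The proportions do not follow a finite-dimensional stochastic approximation, because the next colour depends on how the earlier ones are arranged. The theory of stabilizing functionals \cite{py} does not apply directly either, because a colour can depend on the very first points through a chain of decisions. Finally, a general rule has no monotonicity and need not forget its initial condition.

Our proof has three steps. First, we pass to a Poisson process on the whole space, as in \cite{aldous}, and show that it carries only finitely many colourings that obey the rule everywhere. This rests on a multiscale bound for chains of decisions, adapted from the arguments for the copying rule in \cite{preater} and \cite[Lemma 2.1]{bbcs}. Second, a compactness argument shows that near almost every location the urn coincides with one of these colourings. Third, the frequencies in such a colouring depend continuously on time, while scale invariance confines them to a finite set. Hence they are constant, and this is what excludes oscillations. Running a system from the infinite past is the idea behind coupling from the past \cite{propp}, and finite sets of limits are familiar from random dynamical systems \cite{lejan}.

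Section~\ref{sec:model} defines the urn and states the two theorems. We prove convergence for general rules in Section~\ref{sec:general} and treat the condensed rule in Section~\ref{sec:cnn}.

\section{Model definition and main results}\label{sec:model}

Fix integers $d,k\ge1$, a finite set $S$ of \emph{colours}, and a standard Borel probability space $(M,\mu)$ of \emph{marks}. Fix also a measurable set $M_*\subseteq M$ with $\theta:=\mu(M_*)>0$. A \emph{point} $z=(x,t,m)$ has a position $x\in\R^d$, an arrival time $t>0$ and a mark $m\in M$. It is an \emph{anchor} if $m\in M_*$.

In a configuration of points, the \emph{ball of $z$} is the smallest closed ball centred at $x$ that contains $k$ anchors which arrived before $z$. Its radius is $\rho(z)$. We say that $z$ \emph{reads} the points in its ball that arrived before it. A \emph{rule} is a measurable $S$-valued map $\varphi$, and a colouring $\s$ \emph{obeys the rule at $z$} if
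\begin{equation}\label{eq:rule}
\s(z)=\varphi\Big(m;\ \Big(\frac{x_i-x}{\rho(z)},\,m_i,\,\s(z_i)\Big)_{i\le n}\Big),
\end{equation}
where $z_1,\dots,z_n$ are the points that $z$ reads, in order of arrival.

If $M_*=M$, then $z$ reads exactly its $k$ nearest predecessors, and the marks serve to randomize the rule. This case contains copying, majority, minority, rock--paper--scissors and all the type assignment rules of \cite{amr}. Smaller sets $M_*$ will be needed in Section~\ref{sec:cnn}.

Let $D\subset\R^d$ be non-empty, bounded and open. In the \emph{nearest-neighbour urn}, the $i$th point has a uniform position $X_i\in D$ and a mark with law $\mu$, all independent, and it receives the colour $\s_i$ prescribed by \eqref{eq:rule}. Points that arrive before $k$ anchors are present are coloured arbitrarily. We also allow finitely many marked and coloured seeds to be planted at the start. We write $|A|$ for the Lebesgue measure of $A\subseteq\R^d$.

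\begin{theorem}[Convergence for every rule]\label{thm:main}
There is a finite deterministic set $\PP$ of probability vectors on $S$, not depending on $D$ or on the initial condition, with the following property. Almost surely, there are disjoint open sets $U_p\subseteq D$, $p\in\PP$, whose union has full measure in $D$, such that for every $a\in S$,
\[
\frac1n\sum_{i\le n}\one\{\s_i=a\}\,\delta_{X_i}\ \longrightarrow\ \frac1{|D|}\sum_{p\in\PP}p(a)\,\one_{U_p}(x)\,dx
\]
weakly. In particular, the proportion of every colour converges almost surely.
\end{theorem}

The limit can be random, as it is for the copying rule with seeds of different colours. Scale invariance cannot be dropped. For instance, if a point could be coloured by the parity of $\lfloor\log\log(e+1/\rho(z))\rfloor$, the proportions would oscillate.

For the second result, let $(X,Y),(X_1,Y_1),(X_2,Y_2),\dots$ be iid in $\R^d\times\{0,1\}$. Assume that $X$ has a density $f$, and put $\eta(x):=\P(Y=1\mid X=x)$. The \emph{on-line condensed rule} stores the first example. It stores a later example if and only if its label differs from the label of the nearest example stored so far. After $n$ examples, let $K_n$ be the number of stored examples and let $g_n(x)$ be the label of the stored example nearest to $x$. The \emph{risk} is
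\[
L_n:=\int f(x)\big(\eta(x)(1-g_n(x))+(1-\eta(x))g_n(x)\big)\,dx .
\]

\begin{theorem}[Risk and memory of on-line condensing]\label{thm:cnn}
For every $d\ge1$ there is a continuous function $\psi_d\colon[0,1]\to[0,1]$, with $\psi_d(0)=0$ and $\psi_d(u)=\psi_d(1-u)$, such that the following hold for all $f$ and $\eta$.
\begin{enumerate}
\item $K_n/n\to\E[\psi_d(\eta(X))]$ in probability.
\item If $0<\eta(X)<1$ almost surely, then $L_n\to\E[\psi_d(\eta(X))]$ in probability.
\item There are constants $0<c_d<C_d<\infty$ such that
\[
c_d\,u\log(1/u)\le\psi_d(u)\le C_d\,u\log(1/u),\qquad 0<u\le 1/2 .
\]
\end{enumerate}
\end{theorem}

For comparison, the corresponding function is $2u(1-u)$ for the ordinary nearest neighbour rule and $\min\{u,1-u\}$ for the Bayes rule.

\section{Proof of Theorem \ref{thm:main}}\label{sec:general}

In Section~\ref{sec:entire} we study the colourings of the whole space that obey the rule. In Section~\ref{sec:conv} we compare the urn with them and determine their frequencies.

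\subsection{Entire colourings}\label{sec:entire}

Let $\Pi$ be a Poisson process on $\R^d\times(0,\infty)\times M$ with intensity $dx\,dt\,\mu(dm)$. We write $\Pi(A)$ for the set of its points with position in $A$, and $\Pi(A,t)$ for those among them that arrive by time $t$. The points of $\Pi(D)$, in order of arrival, have iid uniform positions and iid marks. We build the urn from them.

Almost surely, every point of $\Pi$ has a ball and reads finitely many points. The law of $\Pi$ and the rule are invariant under spatial translations and under the scalings
\[
T_\lambda(x,t,m):=(\lambda x,\lambda^{-d}t,m),\qquad\lambda>0 .
\]
The translations act ergodically. So does $T_2$, because its high powers move any compact subset of $\R^d\times(0,\infty)$ away from any other, which makes it mixing.

A colouring $\s\colon\Pi\to S$ is \emph{entire} if it obeys the rule at every point. Let $\EE$ be the set of entire colourings. Write $B_r$ for the open ball of radius $r$ about the origin.

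A colouring of $\Pi(B)$, where $B$ is an open ball, is \emph{admissible in $B$} if it obeys the rule at every point whose ball is contained in $B$. This notion depends only on $\Pi(B)$, and we use it in the same way for colourings of $\Pi(B,t)$. An admissible colouring of $\Pi(B,t)$ extends to one of $\Pi(B)$, by colouring the later points in order of arrival.

\begin{example}[Copying]
If every point copies its nearest predecessor, then all constant colourings are entire. Thus, entire colourings need not be unique.
\end{example}

The following estimate limits how far the influence of a colour can travel. Its proof is at the end of Section~\ref{sec:conv}.

\begin{lemma}[Confinement]\label{lem:conf}
For every integer $\ell\ge1$ there are a radius $R=R_\ell\ge\sqrt d\,\ell$ and an event $G_\ell=G_\ell^-\cap G_\ell^+$ with the following properties.
\begin{enumerate}
\item $G_\ell^-$ is the event that every cube of the grid $\ell\Z^d$ that meets $B_{2R}$ contains $k$ anchors by time $1$. The event $G_\ell^+$ depends only on the points that arrive after time $1$.
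\item $\P(G_\ell)\to1$ as $\ell\to\infty$.
\item On $G_\ell$, any two colourings that are admissible in $B_{2R}$ and agree on $\Pi(B_{2R},1)$ agree on $\Pi(B_R)$.
\end{enumerate}
\end{lemma}

\begin{proposition}[Finitely many entire colourings]\label{prop:finite}
There is an integer $1\le N<\infty$ such that $\#\EE=N$ almost surely. Moreover, let $R>0$ and $h\ge1$. If, with positive probability, the entire colourings have at most $h$ different restrictions to $\Pi(B_R)$, then $N\le h$.
\end{proposition}

\begin{proof}
The space $S^\Pi$ is compact, and obeying the rule at a given point is a closed condition. Finitely many such conditions can be met simultaneously: colour all other points arbitrarily, and then colour the given points in order of arrival. Hence, $\EE\ne\emptyset$.

By the same compactness, a pattern on finitely many points extends to an entire colouring if and only if it is compatible with every finite set of these conditions. This shows that the events considered here and below are measurable.

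Suppose that the event in the statement has positive probability. By ergodicity of $T_2$, it almost surely holds for $T_{2^{-n}}\Pi$ for infinitely many $n\ge1$. For these $n$, the entire colourings of $\Pi$ have at most $h$ restrictions to $\Pi(B_{2^nR})$. These sets exhaust $\Pi$, so $\#\EE\le h$.

Now choose $\ell$ and $b$ such that $G_\ell\cap\{\#\Pi(B_{2R_\ell},1)\le b\}$ has positive probability. By Lemma~\ref{lem:conf}, the above applies with $R=R_\ell$ and $h=(\#S)^b$. Finally, $\#\EE$ is translation invariant, and therefore almost surely constant.
\end{proof}

\subsection{Convergence of the proportions}\label{sec:conv}

We need three more facts. The first is that an admissible colouring, seen far from the boundary, is part of an entire one.

\begin{lemma}[Locking]\label{lem:lock}
Fix $R>0$. With probability tending to $1$ as $r\to\infty$, every colouring that is admissible in $B_r$ agrees on $\Pi(B_R)$ with some entire colouring.
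\end{lemma}

The second fact rules out oscillations. For a cube $Q$, let $F(Q,t,\s)\in\R^S$ be the vector with entries
\[
F_a(Q,t,\s):=\frac{\#\{z\in\Pi(Q,t):\s(z)=a\}}{t\,|Q|},\qquad a\in S .
\]
Put $Q_r:=[-r/2,r/2)^d$, and let $\|\cdot\|$ be the $\ell^1$-norm.

\begin{lemma}[Constant frequencies]\label{lem:freq}
There is a finite deterministic set $\PP$ of probability vectors on $S$ such that the following holds almost surely. For every $\s\in\EE$ and $t>0$, the limit
\[
p(\s):=\lim_{r\to\infty}F(Q_r,t,\s)
\]
exists, belongs to $\PP$ and does not depend on $t$. It is unchanged when $(\Pi,\s)$ is translated or scaled. Moreover,
\begin{equation}\label{eq:L1}
\lim_{t\to\infty}\E\Big[\max_{\s\in\EE}\|F(Q_1,t,\s)-p(\s)\|\Big]=0 .
\end{equation}
\end{lemma}

The third fact strengthens \eqref{eq:L1} to almost sure convergence. Dyadic cubes are taken half-open.

\begin{lemma}[Strong law]\label{lem:slln}
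Almost surely, $F(Q,t,\s)\to p(\s)$ as $t\to\infty$, for every dyadic cube $Q$ and every $\s\in\EE$.
\end{lemma}

We first deduce the theorem and then return to the lemmas.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $x\in D$ be a location without a seed, and let $B\subseteq D$ be an open ball about $x$, of radius $\delta$, that contains no seed. If the ball of a point of $\Pi$ lies in $B$, then this point reads the same points in the urn as in $\Pi$. Hence, the colouring produced by the urn is admissible in $B$.

Apply Lemma~\ref{lem:lock} with $R=1$, after translating and scaling. With probability tending to $1$ as $r\to\infty$, the urn agrees with an entire colouring on all points within distance $\delta/r$ of $x$. So $x$ almost surely has a neighbourhood on which the urn agrees, at all times, with an entire colouring. By Fubini's theorem, almost surely this holds for almost every $x\in D$.

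Call a dyadic cube $Q\subseteq D$ \emph{locked} if the urn agrees on $\Pi(Q)$ with some $\s_Q\in\EE$. The maximal locked cubes are disjoint and cover almost all of $D$. Let $U_p$ be the union of the interiors of those with $p(\s_Q)=p$.

By Lemma~\ref{lem:slln}, if $Q'$ is a dyadic subcube of a maximal locked cube $Q$, then the number of points of colour $a$ in $\Pi(Q',t)$ is $(p(\s_Q)(a)\,|Q'|+o(1))\,t$. Given $\e>0$, finitely many maximal locked cubes cover $D$ up to a set of measure at most $\e$. This set contains at most $(\e+o(1))t$ points at time $t$. Since $\#\Pi(D,t)/t\to|D|$, the asserted weak convergence follows.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:lock}]
Given $\e>0$, choose $\ell$ with $R_\ell\ge R$ and $\P(G_\ell)\ge1-\e$. For $r\ge2R_\ell$, let $\mathcal K_r$ be the set of restrictions to $\Pi(B_{2R_\ell},1)$ of the colourings that are admissible in $B_r$. These finite sets decrease with $r$, so they are eventually constant.

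Consider a pattern that belongs to every $\mathcal K_r$. For each integer $r\ge2R_\ell$, extend it to a colouring that is admissible in $B_r$, and then arbitrarily to $\Pi$. Every limit point of these colourings is entire and has the given pattern.

Thus, for all sufficiently large $r$, every colouring that is admissible in $B_r$ agrees on $\Pi(B_{2R_\ell},1)$ with an entire one. On $G_\ell$, Lemma~\ref{lem:conf} extends the agreement to $\Pi(B_R)$. The probability in question therefore has lower limit at least $1-\e$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:freq}]
Given $\Pi$, choose $\s$ uniformly from the finite set $\EE$. The law of the coloured process $(\Pi,\s)$ is invariant under translations and scalings. We use the spatial ergodic theorem \cite{nz}: if $\xi$ is a stationary point process on $\R^d$ with finite intensity, then $\xi(Q_r)/|Q_r|$ converges almost surely and in $L^1$ as $r\to\infty$. It shows that
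\[
p_t(\s):=\lim_{r\to\infty}F(Q_r,t,\s)
\]
exists almost surely and in $L^1$ for each rational $t>0$. Each element of $\EE$ is chosen with probability $1/N$. So the limit exists for all of them, and
\begin{equation}\label{eq:space}
\E\Big[\max_{\s\in\EE}\|F(Q_r,1,\s)-p_1(\s)\|\Big]\longrightarrow0\qquad\text{as }r\to\infty .
\end{equation}

For $s<t$, the number of points that arrive in $Q_r$ during $(s,t]$ is $(t-s+o(1))|Q_r|$. Hence, $p_t(\s)$ exists for all real $t>0$, it is a probability vector, and
\[
\|t\,p_t(\s)-s\,p_s(\s)\|=t-s .
\]
In particular, $t\mapsto p_t(\s)$ is continuous.

The vector $p_t(\s)$ does not change when $(\Pi,\s)$ is translated. By ergodicity, the finite set $\{p_t(\s):\s\in\EE\}$ is almost surely equal to a deterministic set $\PP_t$. Scaling $(\Pi,\s)$ by $T_\lambda$ turns $p_t(\s)$ into $p_{\lambda^dt}(\s)$, so $\PP_t=\PP_1=:\PP$ for all $t$.

Thus, almost surely, the continuous function $t\mapsto p_t(\s)$ takes values in the finite set $\PP$ at all rational times. It is therefore constant, and its value $p(\s)$ is also invariant under scaling. Applying $T_\lambda$ with $\lambda=t^{1/d}$ shows that \eqref{eq:L1} is equivalent to \eqref{eq:space}.
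\end{proof}

The error in \eqref{eq:L1} is not a local function of $\Pi$. To obtain the strong law, we bound it by one that is.

\begin{proof}[Proof of Lemma \ref{lem:slln}]
Fix $\e>0$. By \eqref{eq:L1}, there are times $1\le s_1<s_2<\cdots$ tending to infinity such that
\[
Z:=\sum_{n\ge1}\max_{\s\in\EE}\|F(Q_1,s_n,\s)-p(\s)\|
\]
has mean at most $\e$. For $r>\sqrt d$, put
\[
\Delta:=\sup_{n\ge1}\ \max_{\s\text{ admissible in }B_r}\|F(Q_1,s_1,\s)-F(Q_1,s_n,\s)\| .
\]
This random variable depends only on $\Pi(B_r)$. Every entire colouring is admissible in $B_r$, and $F(Q_1,s_n,\s)\to p(\s)$ because $Z<\infty$. Hence, almost surely,
\begin{equation}\label{eq:local}
\max_{\s\in\EE}\|F(Q_1,s_1,\s)-p(\s)\|\le\Delta .
\end{equation}

We always have $\Delta\le2\sup_{t\ge1}\#\Pi(Q_1,t)/t$. This bound is square integrable, by Doob's inequality for the reverse martingale $\#\Pi(Q_1,t)/t$. On the event of Lemma~\ref{lem:lock} with $R=\sqrt d$, we have $\Delta\le2Z$. Therefore, we can fix $r$ so large that $\E[\Delta]\le3\e$.

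Let $Q$ be a dyadic cube of side $b$. For $n\ge1$, split it into $n^{2d}$ congruent cubes and put $\tau_n:=s_1(n^2/b)^d$. A translation followed by $T_{n^2/b}$ maps the $i$th small cube to $Q_1$ and the time $\tau_n$ to $s_1$. Let $\Delta_{n,i}$ be the value of $\Delta$ for the transformed process. By \eqref{eq:local} and the invariance of $p(\s)$,
\[
\max_{\s\in\EE}\|F(Q,\tau_n,\s)-p(\s)\|\le n^{-2d}\sum_i\Delta_{n,i}.
\]
Each $\Delta_{n,i}$ is distributed as $\Delta$, and it is independent of $\Delta_{n,i'}$ for all but a bounded number of indices $i'$. So the right-hand side has mean at most $3\e$ and variance $O(n^{-2d})$. By Chebyshev's inequality and the Borel--Cantelli lemma, its upper limit is almost surely at most $3\e$.

Since $\tau_{n+1}/\tau_n\to1$, only $o(\tau_n)$ points arrive in $Q$ during $(\tau_n,\tau_{n+1}]$. The same bound thus holds for the upper limit along all $t\to\infty$. As $\e$ was arbitrary and there are countably many dyadic cubes, the lemma follows.
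\end{proof}

We finish with the confinement estimate. At time $2^{dj}$, the typical distance between points is $2^{-j}$. We show that while time grows by a factor $2^d$, influence travels only a polynomial in $j$ times this distance.

\begin{proof}[Proof of Lemma \ref{lem:conf}]
Let $v_d:=|B_1|$ and fix an integer $\kappa\ge e^2v_d\,d^{d/2}2^d$. For $j\ge0$, put
\[
t_j:=2^{dj},\qquad a_j:=\ell(j+1)2^{-j},\qquad r_j:=\sqrt d\,a_j,\qquad n_j:=\kappa\,\ell^d(j+1)^d .
\]
Let $R:=\sum_{j\ge0}n_jr_j$. This is a constant multiple of $\ell^{d+1}$, and $R\ge\sqrt d\,\ell$. Define two families of events.
\begin{itemize}
\item $A_j$: every cube of the grid $a_j\Z^d$ that meets $B_{2R}$ contains $k$ anchors with arrival time in $(0,1]$ if $j=0$, and in $(1,t_j]$ if $j\ge1$.
\item $A_j'$: there are no points $z_0,\dots,z_{n_j}$ with decreasing arrival times in $(t_j,t_{j+1}]$ such that $x_0\in B_{2R}$ and $|x_i-x_{i-1}|\le r_j$ for all $1\le i\le n_j$.
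\end{itemize}
Let $G_\ell^-:=A_0$, and let $G_\ell^+$ be the intersection of all the other events. Then (1) holds.

The event $A_j$ concerns at most $(6R2^j)^d$ cubes. In each of them, the number of relevant anchors is Poisson with mean at least $\theta\ell^d(j+1)^d/2$. Next, $v_dr_j^dt_{j+1}\le e^{-2}n_j$ by the choice of $\kappa$. By the multivariate Mecke formula \cite[Theorem 4.4]{lp}, the expected number of sequences excluded by $A_j'$ is at most
\[
|B_{2R}|\,t_{j+1}\,\frac{(v_dr_j^dt_{j+1})^{n_j}}{n_j!}\le|B_{2R}|\,t_{j+1}\,e^{-n_j}.
\]
So there are constants $c,C>0$, independent of $\ell$, with
\[
1-\P(G_\ell)\le CR^d\sum_{j\ge0}2^{dj}e^{-c\ell^d(j+1)^d}.
\]
This proves (2).

For (3), assume $G_\ell$. Call $z_0,\dots,z_n$ a \emph{chain} if $x_0\in B_R$, all its points arrive after time $1$, and each point reads the next one. We claim that every chain satisfies
\begin{equation}\label{eq:chain}
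\rho(z_0)+\dots+\rho(z_n)\le R .
\end{equation}
We argue by induction on $n$. The claim for shorter chains shows that $x_0,\dots,x_n\in B_{2R}$. By $A_j$, a point of the chain with arrival time in $(t_j,t_{j+1}]$ has radius at most $r_j$. These points are consecutive in the chain, so by $A_j'$ there are at most $n_j$ of them. Summing over $j$ gives \eqref{eq:chain}.

Now let $z\in\Pi(B_R)$ arrive at a time $t>1$. By \eqref{eq:chain}, every point on a chain that starts at $z$ has its ball inside $B_{2R}$. There are finitely many such points, since they lie in $\Pi(B_{2R},t)$. Each of them reads only other such points and points of $\Pi(B_{2R},1)$. Going through them in order of arrival, we see that the two colourings agree on all of them, and in particular at $z$.
\end{proof}

\section{The condensed nearest neighbour rule}\label{sec:cnn}

To write on-line condensing as an urn, we take as the mark of an example the information whether each possible prediction would be wrong. For $u\in[0,1]$, let $\mu_u$ be the law of two independent bits $m=(\xi_0,\xi_1)$ with
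\[
\P(\xi_0=1)=u,\qquad\P(\xi_1=1)=1-u .
\]
Give an example at position $x$ a mark with law $\mu_{\eta(x)}$. If the current prediction at $x$ is $y$, define its label to be $1-y$ when $\xi_y=1$, and $y$ otherwise. The first example gets the label $\xi_0$. Given the past and the position $x$, the label equals $1$ with probability $\eta(x)$. So the labelled examples have the correct joint law.

Let $S:=\{0,1,\circ\}$, where $\circ$ means discarded and points of colour $0$ or $1$ are \emph{stored}. Let $k:=1$ and $M_*:=\{(1,1)\}$. The rule is as follows. Let $y$ be the colour of the nearest stored point that $z$ reads, or $y:=0$ if there is none. Then $z$ gets the colour $1-y$ if $\xi_y=1$, and the colour $\circ$ otherwise.

In the algorithm, and in every entire colouring, all anchors are stored. Hence, the nearest stored predecessor of a point lies in its ball, and the algorithm obeys the rule at every point that has a ball.

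For $0<u<1$, let $\P_u$ be the law of the Poisson process $\Pi$ with mark distribution $\mu_u$. Here $\theta=u(1-u)>0$, so Section~\ref{sec:general} applies. The main additional fact is that the past is forgotten.

\begin{lemma}[Uniqueness]\label{lem:unique}
For $0<u<1$, there is $\P_u$-almost surely exactly one entire colouring.
\end{lemma}

In this colouring, the \emph{prediction at $(x,t)$} is the colour of the stored point nearest to $x$ among those that arrived before $t$. By invariance, the probability $q(u)$ that it equals $1$ does not depend on $(x,t)$. We define
\[
\psi_d(u):=u(1-q(u))+(1-u)q(u),\qquad0<u<1,
\]
and $\psi_d(0):=\psi_d(1):=0$. Exchanging the two labels gives $\psi_d(u)=\psi_d(1-u)$.

\begin{proof}[Proof of parts (1) and (2) of Theorem \ref{thm:cnn}]
Call a finite ordered list of marked points in $B_r$ \emph{decisive with value $y$} if every colouring of it that is admissible in $B_r$ has a stored point, and the stored point nearest to the origin has colour $y$. We claim that
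\begin{equation}\label{eq:decisive}
\lim_{r\to\infty}\P_u\big(\Pi(B_r,1)\text{ is decisive}\big)=1 .
\end{equation}
Indeed, choose $R$ so large that $\Pi(B_R,1)$ contains an anchor with probability close to $1$. By Lemmas~\ref{lem:lock} and~\ref{lem:unique}, for large $r$ it is likely that all admissible colourings agree on $\Pi(B_R,1)$ with the entire colouring, in which this anchor is stored.

If $\Pi(B_r,1)$ is decisive, its value is the prediction at $(0,1)$. The law of this list is continuous in $u$ in total variation. So \eqref{eq:decisive} also shows that $q$, and hence $\psi_d$, is continuous on $(0,1)$. Continuity at the endpoints will follow from part (3).

We pass to general densities by localizing at Lebesgue points, as in \cite{py}. Put $A:=\{0<\eta<1\}$. Almost every $x\in A$ with $f(x)>0$ is a Lebesgue point of the four functions $f\mu_{\eta(\cdot)}(\{m\})$, $m\in\{0,1\}^2$. Fix such an $x$, and let $\lambda_n:=(nf(x))^{1/d}$. List, in order of arrival, the pairs $(\lambda_n(X_i-x),m_i)$ with $i\le n$ and first entry in $B_r$.

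This list has binomial length and iid entries. Its intensity has density
\[
(y,m)\longmapsto\frac{f(x+y/\lambda_n)}{f(x)}\,\mu_{\eta(x+y/\lambda_n)}(\{m\}),
\]
which converges in $L^1$ to $\mu_{\eta(x)}(\{m\})$ on $B_r\times\{0,1\}^2$. Hence, the list converges in total variation to $\Pi(B_r,1)$ under $\P_{\eta(x)}$. For two distinct such locations $x$ and $x'$, the two lists converge jointly to independent limits.

The algorithm induces an admissible colouring of the list. So if the list is decisive, its value is $g_n(x)$. Letting $n\to\infty$ and then $r\to\infty$, we obtain from \eqref{eq:decisive} that
\[
\E[g_n(x)]\to q(\eta(x)),\qquad\operatorname{Cov}\big(g_n(x),g_n(x')\big)\to0 .
\]
Let $L_n^A$ be the integral that defines $L_n$, restricted to $A$. By dominated convergence, its mean tends to $\E[\psi_d(\eta(X))]$ and its variance tends to $0$. This proves (2).

Let $K_n^A$ count the stored examples with position in $A$. Then $K_n^A-\sum_{1\le i<n}L_i^A$ is a martingale with bounded increments. Therefore, $K_n^A/n\to\E[\psi_d(\eta(X))]$ in $L^1$.

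For (1), it remains to show that only $o(n)$ examples with position outside $A$ are stored, in expectation. By symmetry, it suffices to consider $\{\eta=0\}$. Fix $H,b>0$ and put $\delta_n:=(H/n)^{1/d}$. If an example $i\in\{2,\dots,n\}$ with $\eta(X_i)=0$ is stored, then its nearest stored predecessor has label $1$. So one of the following occurs.
\begin{itemize}
\item $X_i\notin B_b$. The expected number of such examples is at most $n\,\P(X\notin B_b)$.
\item An earlier example with label $1$ lies within distance $\delta_n$ of $X_i$. The expected number of such examples is at most
\[
n\int_{\{\eta=0\}}f(x)\min\Big\{1,\ n\int_{x+B_{\delta_n}}f\eta\Big\}\,dx ,
\]
which is $o(n)$ by the Lebesgue differentiation theorem and dominated convergence.
\item $X_i\in B_b$, and $X_i$ is at distance at least $\delta_n$ from all examples stored earlier. Such stored examples are $\delta_n$-separated, so for large $n$ there are at most $(3b)^dn/H$ of them.
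\end{itemize}
Divide by $n$ and let $n\to\infty$, then $H\to\infty$, and then $b\to\infty$.
\end{proof}

For the uniqueness lemma, we exhibit three points of which the last gets colour $1$ regardless of the past.

\begin{proof}[Proof of Lemma \ref{lem:unique}]
Choose $\ell$ with $\P_u(G_\ell)>0$, put $R:=R_\ell$, and let $e_1$ be a unit vector. Consider the event that $\Pi(B_{40R},1)$ consists of the following points, in this order:
\begin{itemize}
\item an anchor $z_1$ within distance $R/10$ of $9Re_1$;
\item a point $z_2$ with mark $(0,1)$ within distance $R/10$ of $8Re_1$;
\item an anchor $z_3$ within distance $R/10$ of $7Re_1$;
\item one anchor in each cube of the grid $\ell\Z^d$ that meets $B_{2R}$.
\end{itemize}
The cubes in the last item lie in $B_{3R}$. This event has positive probability, implies $G_\ell^-$, and is independent of $G_\ell^+$.

On this event, let $\s$ be any entire colouring. The anchor $z_1$ is stored, and it is the nearest stored predecessor of $z_2$. If $\s(z_1)=1$, then $z_2$ is stored with colour $0$. If $\s(z_1)=0$, then $z_2$ is discarded. Since $z_3$ is closer to $z_2$ than to $z_1$, its nearest stored predecessor has colour $0$ in both cases. Hence, $\s(z_3)=1$.

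Every position in $B_{3R}$ is closer to $z_3$ than to $z_1$, to $z_2$, or to any position outside $B_{40R}$. So the nearest stored predecessor of each anchor in the last item is $z_3$ or another anchor from that item. By induction, the colours of these anchors do not depend on $\s$.

Thus, all entire colourings agree on $\Pi(B_{2R},1)$. If $G_\ell^+$ also occurs, they agree on $\Pi(B_R)$ by Lemma~\ref{lem:conf}. Proposition~\ref{prop:finite} with $h=1$ gives $N=1$.
\end{proof}

The logarithm in part (3) has a simple origin. Noisy examples are stored at a rate of order $u$. One of age $a$ misleads the classifier on a set of volume of order $1/a$, unless it is so young that the density of the memory is the binding constraint.

\begin{proof}[Proof of part (3) of Theorem \ref{thm:cnn}]
Let $0<u\le1/2$, and write $q=q(u)$ and $\psi=\psi_d(u)=u+(1-2u)q$. Then
\begin{equation}\label{eq:psiq}
\max\{u,q/2\}\le\psi\le u+q .
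\end{equation}

By the compactness argument in Proposition~\ref{prop:finite}, a colouring of $\Pi(\R^d,t)$ that obeys the rule extends to an entire colouring. So Lemma~\ref{lem:unique} shows that the colours up to time $t$ are a function of $\Pi(\R^d,t)$. In particular, by the Mecke formula, the stored points have intensity $\psi\,dx\,dt$.

For $0<s<1$, let $E_s$ be the event that the prediction at $(0,s)$ is $0$. Add to $\Pi$ a point at $(0,s)$, with a mark drawn from $\mu_u$ conditioned on $\xi_0=1$. On $E_s$, this point is stored with colour $1$. For $t\in[s,1]$, let $V_s(t)$ be the volume of its Voronoi cell among the points stored by time $t$, and put
\[
w_s(t):=\E_u[\one_{E_s}V_s(t)] .
\]
The prediction at $(0,1)$ is $1$ exactly when the origin lies in the cell of a stored point of colour $1$. The Mecke formula and translation invariance therefore give
\begin{equation}\label{eq:mecke}
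q=u\int_0^1w_s(1)\,ds .
\end{equation}

We begin with the upper bound. All anchors are stored, so at time $s$ the cell is contained in the Voronoi cell of the origin among the anchors. Hence,
\[
w_s(s)\le\int_{\R^d}e^{-\theta sv_d|y|^d}\,dy=\frac1{\theta s}\le\frac2{us}.
\]
Afterwards the cell only shrinks. A point with $\xi_1=1$ that arrives at a position $x$ in the cell is stored, and it removes from the cell every $y$ with $|y-x|<|y|$. Such points arrive at rate $1-u\ge1/2$ per unit volume.

As in Stone's lemma \cite{stone}, partition $\R^d$ into $\gamma=\gamma(d)$ cones with apex $0$ and angular diameter less than $\pi/3$. If $x$ and $y$ lie in the same cone and $0<|x|\le|y|$, then $|y-x|<|y|$. By the Cauchy--Schwarz inequality, in a cell of volume $V$ such pairs $(x,y)$ have measure at least $V^2/(2\gamma)$. The compensation formula for Poisson processes and Jensen's inequality now yield
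\[
w_s(t')-w_s(t)\le-\frac1{4\gamma}\int_t^{t'}\E_u[\one_{E_s}V_s(\tau)^2]\,d\tau\le-\frac1{4\gamma}\int_t^{t'}w_s(\tau)^2\,d\tau
\]
for $s\le t<t'\le1$. So $1/w_s$ is non-decreasing, with derivative at least $1/(4\gamma)$ almost everywhere. It follows that
\[
w_s(1)\le\Big(\frac{us}2+\frac{1-s}{4\gamma}\Big)^{-1}\le\frac{4\gamma}{us+1-s}.
\]
Inserting this into \eqref{eq:mecke} gives $q\le8\gamma\,u\log(1/u)$. By \eqref{eq:psiq}, the upper bound on $\psi$ follows.

We turn to the lower bound. Since $\psi\ge u$, it suffices to treat small $u$. By the upper bound, we may then assume that $q\le1/4$ and $4\psi\le\sqrt u$. Let $a:=1-s\ge4\psi$, and let $B$ be the ball about the origin with volume $1/a$.

The expected number of points stored in $B$ before time $s$ is at most $\psi/a\le1/4$. So with probability at least $1/2$, the event $E_s$ occurs and there is no such point. Independently, with probability $e^{-1}$, no point of $\Pi$ arrives in $B$ during $(s,1]$. In that case the cell of the added point at time $1$ contains the ball about the origin with half the radius of $B$. Hence,
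\[
w_s(1)\ge\frac{1}{2^{d+1}e\,a},
\]
and \eqref{eq:mecke} gives
\[
q\ge\frac u{2^{d+1}e}\log\frac1{4\psi}\ge\frac u{2^{d+2}e}\log\frac1u .
\]
Together with $\psi\ge q/2$, this completes the proof.
\end{proof}

\end{document}
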